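\documentclass{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Charge Fluctuations without Conservation Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive event-by-event observables which give the charge susceptibilities
of any order with no correction for global conservation laws or for volume
fluctuations. They are moments of the charge with suitable, in general
complex, weights. The cancellation is exact for an ideal hadron resonance gas
of any size. For a general equation of state it leaves an explicit term of
relative order $1/V$. We construct weights for arbitrary momentum acceptance
and for non-uniform systems, and we bound the effect of local conservation.
At second order the result replaces the measure $\tilde D$ used by NA49.
\end{abstract}

\section{Introduction}

Deconfined matter should have smaller net-charge fluctuations than a hadron
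gas~\cite{charge}. Together with the maximum of the $K^+/\pi^+$ ratio, NA49
reported a fluctuation measure $\tilde D\approx4$ at 40, 80 and
158~AGeV~\cite{friese}. This result was left uninterpreted because it rests on
two disputed factors, $C_\mu$ for the net charge and $C_y$ for charge
conservation~\cite{bleicher}. We ask whether the susceptibilities $\chi_n$,
the grand-canonical charge cumulants per unit volume, can be measured without
such factors.

The present treatment of conservation is the subensemble acceptance method
(SAM). For a fraction $\alpha$ of a fixed volume $V$ it gives, for
example~\cite{sam1},
\begin{equation}
\kappa_4=\alpha(1-\alpha)V\left[\chi_4-3\alpha(1-\alpha)
\left(\chi_4+\chi_3^2/\chi_2\right)\right].
\end{equation}
Its latest version~\cite{sam3} covers any acceptance, but needs the joint
cumulants of the observable with the charges of the whole fireball. Volume
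fluctuations are treated by separate methods~\cite{volume}.

We show that both effects can be cancelled in the observable itself. In the
simplest case, a window of volume $V_w$ in a uniform system is divided into
$n$ equal bins with net charges $Q_b$. With $\zeta=e^{2\pi i/n}$,
\begin{equation}
\Big\langle\Big(\sum_{b=1}^n\zeta^bQ_b\Big)^n\Big\rangle
=\av{V_w\chi_n}+O(V_w/V).
\label{main}
\end{equation}
Thus $\av{(Q_1+iQ_2-Q_3-iQ_4)^4}$ measures $\chi_4$ whatever $\alpha$, the
total charges and the distribution of the volume may be.

The closest earlier result is that of Jaiswal and Jaiswal~\cite{jaiswal}, who
project the leading conservation term out of two-point covariances. The
dynamical cumulants of Ref.~\cite{rogly} subtract conservation from an
independent-particle baseline, but keep volume terms at finite net charge.
Ref.~\cite{multi} gives second-order ratios which are free of both effects.
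To our knowledge, the simultaneous cancellation at every order and for any
equation of state is new. The work is analytical. No data are analysed, and the
measured particle yields are not addressed.

\section{Acceptance Dependence of Fluctuation Observables}

\subsection{Weighted Moments}
\label{sec:moments}

As in Refs.~\cite{sam1,density}, the fireball is divided into cells $a$ larger
than the correlation length. We group them into zones $j$ of $M_j\ge n$ cells.
A cell contains a list of particles, each with a label $z$ (its species and,
if desired, its momentum relative to the cell). We assume finite moments and
the following two properties.
\begin{itemize}
\item[(A)] The joint distribution of the contents is unchanged when cells of
the same zone are permuted.
\item[(B)] Given the contents, particles are registered independently. A
particle $z$ in cell $a$ gives a track $p$ with probability $K_a(dp|z)$, which
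includes cuts and efficiency.
\end{itemize}
Property (A) holds for a product of cell partition functions which are
identical within each zone. It survives any constraint on the total charges of
one or several zones. It also survives any event-by-event variation of the
volumes, temperatures and charges of the zones.

For weights $f_1,\dots,f_n$, $n\ge2$, the measured quantity is the sum over
ordered sets of distinct tracks,
\begin{equation}
F_n=\Big\langle\sum_{i_1,\dots,i_n\ \rm distinct}
f_1(p_{i_1})\cdots f_n(p_{i_n})\Big\rangle .
\end{equation}
For a non-empty set $B\subseteq\{1,\dots,n\}$ we put
\begin{equation}
g_l(a,z)=\int K_a(dp|z)f_l(p),\qquad
S^j_B=\sum_{a\in j}\prod_{l\in B}g_l(a,z_l).
\end{equation}
We call the weights \emph{null} if $S^j_B=0$ for all zones, all labels and all
$|B|\le n/2$. For null weights we find the exact identity
\begin{equation}
F_n=\sum_j\int k^j_n(dz)\,S^j_{\{1,\dots,n\}},\qquad
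k^j_n=\sum_P(-1)^{|P|-1}(|P|-1)!\;m^j_P .
\label{identity}
\end{equation}
Here $P$ runs over the partitions of $\{1,\dots,n\}$ and has $|P|$ blocks. The
quantity $m_P^j(dz)$ is the mean number of ordered $n$-tuples of distinct
particles with labels in $dz$, when the blocks of $P$ lie in $|P|$ given,
different cells of zone $j$.

To prove Eq.~(\ref{identity}), we use (B) to replace each $f_l$ by
$g_l(a_l,z_l)$, and we fix the zones of the cells $a_1,\dots,a_n$. By (A), the
mean number of tuples then depends only on the partition $P$ which records the
coinciding cells. Let $U_P$ be the sum of $\prod_lg_l(a_l,z_l)$ over the
choices of cells with exactly this pattern. Write $P'\ge P$ if $P'$ arises
from $P$ by merging blocks within zones. Summing freely over one cell per
block gives
\begin{equation}
\sum_{P'\ge P}U_{P'}=\prod_{B\in P}S_B,\qquad\text{hence}\qquad
U_P=\sum_{P'\ge P}\mu(P,P')\prod_{B\in P'}S_B ,
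\end{equation}
where $\mu$ is the M\"obius function of the partition lattice. A partition
with two or more blocks has a block with $|B|\le n/2$, so its product
vanishes. Only the one-block partition $\hat1$ remains, and it requires all
cells to lie in one zone. Since $\mu(P,\hat1)=(-1)^{|P|-1}(|P|-1)!$, the
identity follows.

The same proof applies to the cell charges $Q_a$ if repeated particles are
allowed in the tuples. When $\sum_{a\in j}g_a^r=0$ for $1\le r\le n/2$ in
every zone,
\begin{equation}
\Big\langle\Big(\sum_ag_aQ_a\Big)^n\Big\rangle
=\sum_jk^j_n[Q]\sum_{a\in j}g_a^n ,
\label{charge}
\end{equation}
where $k_n[Q]$ is formed from $m_P=\av{\prod_{B\in P}Q_{a_B}^{|B|}}$ with
different cells $a_B$.

It remains to identify $k_n$. Suppose first that the cells are independent at
given global parameters. Then $m_P$ factorises over blocks, and the sum over
$P$ is the moment--cumulant formula. So $k_n$ is the factorial cumulant of one
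cell, averaged over the global parameters. Likewise $k_n[Q]=\av{v\chi_n}$ for
cells of volume $v$. No higher moment of the volume appears.

Next consider an ideal Boltzmann gas of clusters, such as hadrons and
resonances with their decay products. The list of clusters in a zone may have
any distribution, and each cluster falls independently into one of the $M$
cells. A tuple which is divided among clusters according to a partition $P_0$
contributes $M^{-|P_0|}$ to $m_P$ if $P\ge P_0$, and nothing otherwise. The
sum $\sum_{P\ge P_0}\mu(P,\hat1)$ vanishes unless $P_0=\hat1$. Only tuples
from a single cluster survive, and
\begin{equation}
Mk_n[Q]=\sum_hq_h^n\av{N_h},
\label{ideal}
\end{equation}
where $\av{N_h}$ is the actual mean yield of clusters of type $h$ and charge
$q_h$. This is the grand-canonical expression, and it holds exactly at any
size under any conservation laws of the kind allowed above.

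Interacting matter with conserved charges is treated in
Sec.~\ref{sec:finite}. Equation~(\ref{main}) is then the case $g_a=\zeta^b$ in
bin $b$ and $g_a=0$ outside the window.

The combinatorial tools are classical. Good~\cite{good} wrote cumulants as
moments of independent copies weighted with roots of unity.
Lehner~\cite{lehner} extended this to exchangeable copies, and $k_n$ is the
mean of Fisher's $k$-statistic. Here the copies are parts of a single event,
which conservation laws make dependent but leave exchangeable.

\subsection{Momentum Space Acceptance}

Detectors do not resolve cells. Nevertheless, null weights exist in every
acceptance. Let the label be the species, and let each massive species be
emitted with the thermal distribution
\begin{equation}
K_a(p)\propto\epsilon(p)\,\frac{\Sigma_a\cdot p}{E}\,e^{-\beta_a\cdot p}.
\end{equation}
The surface elements $\Sigma_a$ are time-like, and the vectors
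$\beta_a=u_a/T_a$ are known and distinct. The efficiency $\epsilon$ need only
be positive on some open set. With $\rho=\sum_a\av{N_a}K_a$ the measured
spectrum, any prescribed values $g_a$ are produced by
\begin{equation}
f(p)=\sum_{a,b}\frac{K_a(p)}{\rho(p)}\,(\Gamma^{-1})_{ab}\,g_b,\qquad
\Gamma_{ab}=\int\frac{K_aK_b}{\rho}\,d^3p .
\label{weights}
\end{equation}

Indeed $\int K_af=g_a$, provided $\Gamma$ is invertible, that is, provided the
$K_a$ are linearly independent. Suppose that
$\sum_ac_a(\Sigma_a\cdot p)e^{-\beta_a\cdot p}$ vanishes on an open set. It is
analytic in $\mathbf p$, so it vanishes everywhere. Along a direction
$\mathbf e$ its terms decay exponentially at the rates
$\beta_a^0-\boldsymbol\beta_a\cdot\mathbf e$, which are distinct for almost
every $\mathbf e$. The slowest term cannot be cancelled by the others, so all
$c_a$ vanish.

Now choose $g_a=\zeta^b$ on $n$ equal groups of cells of one zone and $g_a=0$
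elsewhere, and let each $f_l$ select one species.
Equation~(\ref{identity}) then gives each mixed factorial cumulant of that
zone. The $\chi_n$ are the usual linear combinations of these. The
single-particle emission law is needed, but the susceptibilities and
fluctuations of the rest of the fireball are not.

In two cases the null condition needs no emission law. For one zone and
$n\le3$, it says only that $\av{\sum_if(p_i)}=0$ for each species, which can
be imposed on the data. For an axially symmetric source and detector, the
zones may be taken as rings of equally spaced cells, with momenta included in
the labels. Then $f_l\propto e^{ih_l\phi}$ with $h=(1,\dots,1,1-n)$ is null,
because no proper partial sum of the $h_l$ vanishes modulo $M_j$. This holds
for any rapidity profile and any correlation inside a cell. What survives is
the short-range term known as non-flow~\cite{flow}.

The statistical error can be given for Poisson-distributed tracks and a common
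weight with $\int\rho f=0$. From
$\av{\prod_i(1+tf_i)(1+u\bar f_i)}=\exp(tu\int\rho|f|^2)$, and the same
formula with $f$ in place of $\bar f$, the variance per event of the real part
of the $n$-track sum is
\begin{equation}
\frac{n!}{2}\left[\Big(\int\rho|f|^2\Big)^n
+{\rm Re}\Big(\int\rho f^2\Big)^n\right].
\label{error}
\end{equation}
For sharp bins and $f=q\zeta^b$ this is $2\av N^2$ at $n=2$ and
$n!\av N^n/2$ at $n\ge3$. The conventional factorial cumulant of the same
window has the large-sample variance $n!\av N^n$, so the cancellation itself
costs no statistics. Undoing thermal smearing does, and the cost can be
prohibitive in a small acceptance. Among all weights with given $g_a$,
Eq.~(\ref{weights}) minimises $\int\rho|f|^2$, since any other solution
differs from it by a function orthogonal to all $K_a/\rho$.

A closed form exists for Gaussian rapidity distributions, which are a fair
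approximation at the SPS. Take one zone with Gaussian cell rapidities of width
$\sigma_\eta$, and Gaussian smearing to a final width $\sigma_y$. With
$x=y/\sigma_y$, $\xi=\eta/\sigma_\eta$ and $r=\sigma_\eta/\sigma_y$,
\begin{equation}
f=\frac xr+i\,\frac{x^2-1}{\sqrt2\,r^2}\qquad\text{gives}\qquad
g=\xi+i\,\frac{\xi^2-1}{\sqrt2}.
\end{equation}
The Gaussian means of $g$ and $g^2$ vanish, and that of $g^4$ is
$3-30+15=-12$. Hence $F_4=-12Mk_4$. The fourth-order susceptibility is
accessible even in full phase space, where the net charge does not fluctuate
at all.

\subsection{Charge Fluctuations}

The quantity which $\tilde D$ was meant to estimate is $D=4k_2[Q]/n_{ch}$,
where $n_{ch}$ is the mean charged multiplicity of a cell. Take one zone, a
common emission law for all charged particles, and a real weight $w$ with
$\av{\sum_iw_i}=0$. For unit charges, the charge-weighted $k_2$ equals
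$k_2[Q]-n_{ch}$. Equation~(\ref{identity}) with $f=qw$ therefore gives
\begin{equation}
D=4+\frac4{R}\,
\frac{\av{\sum_{i\ne i'}q_iq_{i'}w_iw_{i'}}}{\av{\sum_iw_i^2}},\qquad
R=\frac{\sum_a(\int K_aw)^2}{\sum_a\int K_aw^2}\le1 .
\label{D}
\end{equation}
Neither $C_\mu$ nor $C_y$ appears, at any net charge or multiplicity. The
factor $R$ is a single-particle resolution. For two equal, sharp and fully
efficient bins, Eq.~(\ref{D}) reduces to
$D=4\av{(Q_1-Q_2)^2}/\av{N_1+N_2}$.

The final NA49 analysis~\cite{na49final} argued that resonance decays remove
the sensitivity to early fluctuations at the SPS, since a window wide enough
to contain the decays contains almost the whole system. This limitation does
not apply to $X=\sum_iq_iy_i$, taken in full phase space with
$\sum_a\eta_a=0$. Let the primary hadrons $c$ be emitted and decay
independently, symmetrically about the rapidity of their cell. Decays conserve
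charge, so
\begin{equation}
X=\sum_a\eta_aQ_a+\sum_c\Delta_c,\qquad
\Delta_c=\sum_{i\in c}q_i\,(y_i-\eta_{a(c)}).
\end{equation}
At given primary contents the $\Delta_c$ are independent and have zero mean.
Equation~(\ref{charge}) then gives
\begin{equation}
\av{X^2}=\tfrac14D\,\av{N_{ch}}\,\sigma_\eta^2
+\Big\langle\sum_c\Delta_c^2\Big\rangle .
\end{equation}
Decays and thermal motion add an offset which is fixed by mean yields, spectra
and decay kinematics. They do not dilute the term containing $D$. The width of
the balance function has an analogous decomposition~\cite{balance}.

\section{System Size Dependence of Fluctuation Observables}

\subsection{Finite Volume}
\label{sec:finite}

Let several integer charges be conserved in a system of $M$ cells, with zones
in fixed proportions. The reduced chemical potentials $\lambda_\alpha$ are
chosen to reproduce the total charges $\mathbf Q$ on average. We denote by
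$C_{\alpha\beta}=O(M)$ the grand-canonical covariance matrix of the totals,
and by $c_n(\lambda)$ the grand-canonical cell cumulant, ordinary or
factorial. For a general equation of state we obtain
\begin{equation}
k_n=c_n-\tfrac12\,\partial_\alpha
\big(C^{-1}_{\alpha\beta}\,\partial_\beta c_n\big)+O(M^{-2}),
\label{finite}
\end{equation}
with repeated indices summed. We assume the usual conditions: $C/M$ is
non-degenerate, the cell partition functions $Z_a$ are analytic near
$\lambda$, and $|Z_a(\lambda+i\theta)|<Z_a(\lambda)$ for $\theta\ne0$ modulo
$2\pi$.

For the derivation, note that $k_n$ is the mean of a polynomial in the
contents of $n$ cells. The grand-canonical mean of this polynomial is $c_n$,
also at complex $\lambda$. Fourier projection on the total charges gives
\begin{equation}
k_n=\frac{\int d\theta\,W(\theta)\,c_n(\lambda+i\theta)}
{\int d\theta\,W(\theta)},\qquad
W=e^{-i\theta\cdot\mathbf Q}\prod_a\frac{Z_a(\lambda+i\theta)}{Z_a(\lambda)} .
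\end{equation}
The product $Wc_n$ is bounded by a constant times the moduli of all but $n$ of
these ratios. The region away from $\theta=0$ is therefore exponentially
small. Near $\theta=0$,
\begin{equation}
\ln W=-\tfrac12C_{\alpha\beta}\theta_\alpha\theta_\beta
-\tfrac i6\,\partial_\alpha C_{\beta\gamma}\,
\theta_\alpha\theta_\beta\theta_\gamma+\dots
\end{equation}
Gaussian integration gives, up to $O(M^{-2})$,
\begin{equation}
\overline{\theta_\alpha\theta_\beta}=C^{-1}_{\alpha\beta},\qquad
\overline{i\theta_\alpha}=\tfrac12C^{-1}_{\alpha\beta}C^{-1}_{\gamma\delta}\,
\partial_\beta C_{\gamma\delta}
=-\tfrac12\partial_\beta C^{-1}_{\beta\alpha},
\end{equation}
and all higher moments are $O(M^{-2})$. Expanding $c_n$ to second order in
$\theta$ yields Eq.~(\ref{finite}). Since $k_n$ is a plain mean, the result
can be averaged over volumes and total charges, which completes the derivation
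of Eq.~(\ref{main}).

The remaining term is the ensemble correction of an ordinary mean
value~\cite{lpv}. As a check, a neutral pion gas with grand-canonical charged
multiplicity $N$ has $Mc_2=C=N\cosh\lambda$, so that $Mk_2[Q]=N-\frac12+\dots$
This agrees with Eq.~(\ref{ideal}) and the canonical yield $NI_1(N)/I_0(N)$.
For $N\sim10^3$ the correction is $0.05\%$, whereas $C_y=1-\alpha$ is a
correction of order one.

\subsection{Non-Uniform Systems}

Stopping makes the densities depend on rapidity, and energy--momentum
conservation distinguishes cells of different velocity. Both can violate (A).
Equation~(\ref{main}) nevertheless holds with suitably placed bins.

Let $X=\int g(\eta)\,dQ$. Let $G(t,\lambda)$ be the grand-canonical joint
cumulant generating function of $X$ and all conserved totals, which may
include energy and momentum. For short-range correlations its derivatives at
the origin are
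\begin{equation}
\partial_t^rG=\int g^r\chi_r(\eta)\,d\eta,\qquad
\partial_t^r\partial_\alpha G=\int g^r\chi_{r\alpha}(\eta)\,d\eta ,
\label{profiles}
\end{equation}
with susceptibilities now taken per unit of spatial rapidity. Put
$m=\lfloor n/2\rfloor$. Suppose that, inside the window, the $\chi_r$ with
$1\le r<n$ and the $\chi_{r\alpha}$ with $1\le r\le m$ are linear combinations
of $L$ given non-negative integrable functions. The coefficients may be
unknown and may change from event to event. Then there is a fixed weight $g$,
with at most $(n-1)L+1$ bins, for which
\begin{equation}
\av{X^n}=\Big\langle\int_{\rm window}\chi_n(\eta)\,d\eta\Big\rangle+O(V^0).
\label{nonuniform}
\end{equation}

The derivation uses two published results. By Alon's theorem~\cite{alon},
given $L$ continuous probability measures on an interval, $(n-1)L$ cuts
suffice to form $n$ sets which each carry $1/n$ of every measure. By Eq.~(3.3)
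of Ref.~\cite{sam3}, the canonical generating function of a large single-phase
system with non-degenerate $C$ is, up to $O(V^0)$,
\begin{equation}
G_{ce}(t)=G(t,\lambda(t))-\lambda(t)\cdot\mathbf Q,\qquad
\partial_\lambda G(t,\lambda(t))=\mathbf Q,\qquad\lambda(0)=0 .
\end{equation}
Cumulants are polynomials in the bin weights, so this also applies to complex
$g$.

We set $g=\zeta^b$ on the $b$-th set of Alon's theorem and $g=0$ outside the
window. The integrals~(\ref{profiles}) then vanish in the stated ranges of
$r$. It follows that $\partial_\lambda G(t,0)-\mathbf Q=O(t^{m+1})$, and by
the implicit function theorem $\lambda(t)=O(t^{m+1})$. Hence
$G_{ce}(t)=G(t,0)+O(t^{2m+2})$, where $2m+2>n$. At fixed global parameters the
cumulants of $X$ below order $n$ are thus $O(V^0)$, and the $n$-th is
$\int\chi_n+O(V^0)$ because $g^n=1$. The $n$-th moment has the same value.
Averaging it over the global parameters gives Eq.~(\ref{nonuniform}).

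For arbitrary linear gradients one can take $2n$ equal bins, labelled
$1,\dots,n,n,\dots,1$. We have not used that $Q$ is itself conserved. The
result therefore also holds for the kaon number, and for the sum
$\sum_i(p_{T,i}-\bar p_T)$ which enters $\Phi_{pt}$.

\subsection{Local Charge Conservation}

Charge may be balanced within a finite rapidity range $\sigma$. In the model
of Refs.~\cite{density,ciacco}, taken on an unbounded rapidity axis,
\begin{equation}
\kappa_n[X]=\chi_n\int g^n\,d\eta+\sum_{|P|\ge2}a_P\int d\eta
\prod_{B\in P}(\varphi*g^{|B|})(\eta).
\end{equation}
Here $\varphi$ is a normalised Gaussian of variance $\sigma^2/2$, and the
$a_P$ depend only on the susceptibilities. The cancellation is no longer
exact, but it can be bounded at every order.

Fill a window $\Delta\eta$ with complete periods of the pattern $\zeta^b$,
using bins of width $\ell$. For $r<n$, the primitive of $g^r$ vanishes at the
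end of each period, so its modulus is at most $n\ell/2$. We also have
$\int|\varphi'|=2/(\sqrt\pi\sigma)$. Integration by parts, followed by the
inequalities of Young and H\"older, gives
\begin{equation}
\left|\frac{\kappa_n[X]}{\Delta\eta}-\chi_n\right|\le
\sum_{|P|\ge2}|a_P|\left(\frac{n\ell}{\sqrt\pi\,\sigma}\right)^{|P|}.
\end{equation}
The bias is of order $\ell^2/\sigma^2$, however wide the window is.

At second order thermal smearing can be included in closed form. Parra et
al.~\cite{parra} use a charge-weighted pair density proportional to
$(D/4-1)\,\delta-(D/4)\,\varphi*\varphi$, as a function of $\eta_1-\eta_2$.
Their parameters correspond to $D=2.63$ for a hadron gas and $D=0.86$ for a
plasma. Their comparison with data depends on the prior for $\sigma$, because
a hadron gas with $\sigma=0.78$ resembles the plasma.

Let the smearing be Gaussian with width $d$, and let $w$ be the $\nu$-th
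derivative of a Gaussian of variance $s^2-d^2$, with $\nu\ge1$. The Fourier
transform of $g$ then satisfies $|\hat g(k)|^2\propto k^{2\nu}e^{-k^2s^2}$. By
Parseval's formula, the right-hand side of Eq.~(\ref{D}) equals $D(1-b)$, with
\begin{equation}
b=\Big(1+\frac{\sigma^2}{2s^2}\Big)^{-\nu-1/2},\qquad
R=\Big(1-\frac{d^2}{s^2}\Big)^{\nu+1/2}.
\end{equation}
As an illustration take $d=0.5$, $s^2=0.5$ and $\nu=6$, which needs a coverage
of about $|y|<2.5$. Then $b<0.046$ for every $\sigma\ge0.78$. The hadron gas
gives 2.51--2.63 and the plasma 0.82--0.86, so within this model and this
range of $\sigma$ the ambiguity is removed. By Eq.~(\ref{error}), the error
for a fully efficient detector is $4\sqrt2/(R\sqrt{N_{ev}})$, or 0.16 for
$10^7$ events.

Some limitations remain. The normalisation in momentum space depends on the
emission law, and the last example treats decay products as independently
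emitted, as does Ref.~\cite{parra}. Anisotropic flow and transverse momentum
conservation violate (A) for rings, so the azimuthal weights do not cancel
them. Balancing over distances below the resolution cannot be told apart from
a small susceptibility. Whether plasma fluctuations survive until freeze-out
has to be decided by measurement.

\end{document}
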